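\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\Hom}{\mathrm{Hom}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\begin{abstract}
We determine which graph products of Polish groups admit a Polish group topology, and solve the same problem for non-Archimedean and for locally compact Polish groups. The conditions are necessary for arbitrary factors, and rest on a structure theorem for all completely metrizable group topologies on a graph product. We also settle the Polish Direct Summand Conjecture of Paolini and Shelah: its first part is true, and its second and third parts fail, even for a locally compact group and a summand with countable complement. This extends results from \cite{PScyclic} and \cite{PSgroups}, and the case of abelian groups of \cite{HPS}.
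\end{abstract}

\title[Polish Topologies for Graph Products of Polish Groups]{Polish Topologies for Graph Products of Polish Groups and the Direct Summand Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\begin{definition}
Let $\Gamma$ be a graph and $(G_a : a \in \Gamma)$ a family of non-trivial groups. The \emph{graph product} $G(\Gamma, G_a)$ is the quotient of the free product of the $G_a$ by the relations:
$$gh = hg \qquad (g \in G_a,\ h \in G_b,\ a \text{ adjacent to } b).$$
A vertex is \emph{central} if it is adjacent to every other vertex. The set of central vertices is denoted by $K$.
\end{definition}

The construction is due to Green \cite{green}. It includes free products, direct sums, and right-angled Artin and Coxeter groups. Our subject is the following problem of Paolini and Shelah \cite[Problem 2]{PSgroups}, in which all groups are regarded as abstract groups.

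\begin{problem}\label{problem}
When does $G(\Gamma, G_a)$ admit a Polish group topology, and when a non-Archimedean one?
\end{problem}

Uncountable free and free abelian groups admit no such topology \cite{dudley, shelah, solecki}. Paolini and Shelah solved Problem \ref{problem} for cyclic factors in \cite{PScyclic}. In \cite{PSgroups} they treated countable factors, and general factors up to the deletion of finitely many vertices. The deleted vertices matter, because a single factor can absorb an uncountable abelian group contributed by the others, and this led them to the Polish Direct Summand Conjecture recalled below. Recently Herzog, Paolini and Shelah \cite{HPS} classified the Polish modules over a countable ring which are direct sums of countable modules. Over $\ZZ$ this is Problem \ref{problem} for complete graphs and countable abelian factors. Here the factors may be uncountable and non-abelian, and no vertex is deleted.

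\begin{notation}
We write $\cc = 2^{\aleph_0}$. The symbol $\oplus$ denotes the restricted direct product, also of non-abelian groups, and $H^{(\lambda)}$ is the direct sum of $\lambda$ copies of $H$.
\begin{enumerate}[(1)]
\item $\mathcal{S}$ is the set consisting of the cyclic groups $\ZZ_{p^k}$ of order $p^k$, the Pr\"ufer groups $\ZZ_{p^\infty}$ ($p$ prime, $k \geq 1$), and $\QQ$.
\item For $S \in \mathcal{S}$, $r_S(H)$ is the largest cardinal $\lambda$ such that $H$ has a direct summand isomorphic to $S^{(\lambda)}$. (It exists by Proposition \ref{rank}.)
\item $Z(H)$ is the center of $H$. For $n \geq 1$, $Z_n(H)$ is the group of those $z \in Z(H)$ for which $z^n$ lies in the maximal divisible subgroup of $Z(H)$.
\end{enumerate}
\end{notation}

\begin{theorem}\label{main}
Let $G = G(\Gamma, G_a)$, where each $G_a$ admits a Polish group topology, and let $\lambda_S = \sum_{a \in K} r_S(G_a)$. Then $G$ admits a Polish group topology if and only if:
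\begin{enumerate}[(a)]
\item $\Gamma - K$ is countable, and $G_a$ is countable for every $a \in \Gamma - K$;
\item $\bigoplus_{a \in K - F} G_a / Z_n(G_a)$ is countable for some finite $F \subseteq K$ and some $n \geq 1$;
\item for every $S \in \mathcal{S}$, either $\lambda_S \leq \aleph_0$ or $\lambda_S = \cc$;
\item if $\lambda_S$ is uncountable for some Pr\"ufer group $S$, then $\lambda_{\QQ}$ is uncountable.
\end{enumerate}
The same holds with ``Polish'' replaced in both places by ``non-Archimedean Polish'', or by ``locally compact Polish''. Conditions (a)--(d) are necessary without any assumption on the $G_a$.
\end{theorem}

If the $G_a$ are cyclic, of prime power or infinite order, then (b) says that for some $n$ all but countably many central factors have order dividing $n$, $\lambda_S$ counts the central vertices with factor $S$, and (d) is vacuous. This is the main theorem of \cite{PScyclic}. More generally:

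\begin{corollary}\label{countable}
If all the $G_a$ are countable, the following are equivalent: $G$ admits a Polish group topology; (a)--(d) hold; $G$ is the direct sum of a countable group and a compact metrizable abelian group; $G$ is isomorphic to the automorphism group of a countable structure.
\end{corollary}

The necessity of (a) and of a form of (b) appears in \cite[Theorems 5 and 6]{PSgroups}. We prove both anew, partly because one point there needs correction. As stated in the arXiv version, whose numbering we follow, \cite[Theorem 5 and Corollaries 9, 10]{PSgroups} exclude uncountably many Pr\"ufer factors, whereas $(\ZZ_{p^\infty})^\omega \cong \ZZ_{p^\infty}^{(\cc)} \oplus \QQ^{(\cc)}$ is Polish. The correct restriction is (d), in agreement with \cite{HPS}. Our proof of (a) and (b) gives a statement which does not need separability.

\begin{theorem}\label{open}
Let $\Gamma$ and the $G_a$ be arbitrary. For every completely metrizable group topology on $G(\Gamma, G_a)$ there are a finite $F \subseteq K$ and $n \geq 1$ such that the following subgroup is open:
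$$\bigoplus_{a \in F} G_a \oplus \bigoplus_{a \in K - F} Z_n(G_a).$$
In particular, if $\Gamma$ has no central vertex, then the topology is discrete.
\end{theorem}

For free products this is a theorem of Slutsky \cite{slutsky}, whose work we use. Discreteness for acylindrically hyperbolic groups is proved in \cite{BC}.

The Polish Direct Summand Conjecture \cite[Conjecture 13]{PSgroups} makes three assertions about a Polish group $L$. Part (1) says that if $L$ has an uncountable direct summand $S^{(\lambda)}$, with $S = \ZZ_{p^k}$ or $S = \QQ$, then it has such a summand of size $\cc$. Part (3) says that if $L = H \oplus R$, then $H = H_1 \oplus H_2$, where $H_1$ admits a Polish group topology and $H_2$ is a direct sum of groups $\ZZ_{p^k}$ and $\QQ$. Part (2) is the case of (3) in which $R$ is itself such a direct sum.

\begin{theorem}\label{summands}
Part (1) of the conjecture is true, and parts (2) and (3) are false. More precisely:
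\begin{enumerate}[(1)]
\item If $L$ is a Polish group and $S \in \mathcal{S}$, then $r_S(L) \leq \aleph_0$ or $r_S(L) = \cc$.
\item For every prime $p$ there is a group $H_p$ which admits no Polish group topology and has no non-trivial abelian direct summand, while $H_p \oplus \ZZ_{p^2}^{(\omega)}$ admits a locally compact non-Archimedean Polish group topology.
\end{enumerate}
\end{theorem}

Thus parts (2) and (3) cannot be repaired by allowing Pr\"ufer groups, or any other abelian groups, in $H_2$.

Finally, we drop the assumption on the factors. A criterion must then still refer to topologies, since a graph with one vertex yields an arbitrary group. Recall that an abelian group $N$ is \emph{cotorsion} if $\mathrm{Ext}(\QQ, N) = 0$, and \emph{cotorsion-free} if it has no non-trivial cotorsion subgroup.

\begin{theorem}\label{arbitrary}
Let $G = G(\Gamma, G_a)$ be arbitrary, and let $Z = \bigoplus_{a \in K} Z(G_a)$.
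\begin{enumerate}[(1)]
\item $G$ admits a Polish group topology if and only if (a) and (b) hold and some Polish group topology on $Z$ extends, for each $a \in K$, to one on $G_a Z$.
\item $G$ is a direct summand of a Polish group if and only if (a) and (b) hold, $|\Gamma| \leq \cc$, and each $G_a$ is a direct summand of a Polish group.
\item Suppose that each $G_a$ is countable or has cotorsion-free (e.g.\ trivial) center. Then $G$ admits a Polish group topology if and only if (a)--(d) hold and each $G_a$ admits one.
\end{enumerate}
\end{theorem}

Criterion (1) is less explicit than Theorem \ref{main}, and one would like (3) to hold for all factors. It does not. Already for finite complete graphs, the interaction of the factors through the center can be prescribed almost at will.

\begin{theorem}\label{patterns}
Let $I$ be a finite set and $\mathcal{F}$ a family of subsets of $I$ which contains $\emptyset$ and is closed under unions. There are non-trivial groups $(G_a : a \in I)$ such that, for $X \subseteq I$, the group $\bigoplus_{a \in X} G_a$ admits a Polish group topology exactly when $X \in \mathcal{F}$.
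\end{theorem}

\section{Preliminaries}

We begin with the results that we quote. For $A$ abelian, $A[m] = \{x \in A : mx = 0\}$.

\begin{fact}\label{automatic}
Let $L$ be a completely metrizable group.
\begin{enumerate}[(1)]
\item \textup{(Dudley \cite{dudley})} Every homomorphism from $L$ to a free group has open kernel.
\item \textup{(Slutsky \cite{slutsky})} Every homomorphism from $L$ onto a free product of two non-trivial groups has open kernel.
\end{enumerate}
\end{fact}

\begin{fact}\label{dst}
\begin{enumerate}[(1)]
\item An analytic subgroup of a Polish group is open if it is non-meager, and has index $\cc$ if it is meager \textup{(Pettis, Mycielski; see \cite[8.41, 9.9, 19.1, 21.6]{kechris})}.
\item The quotient of a Polish group by a closed normal subgroup is Polish, and a continuous surjective homomorphism of Polish groups is open \textup{\cite[\S 1.2]{BK}}.
\item The non-Archimedean Polish groups are, up to isomorphism, the automorphism groups of countable structures \textup{\cite[\S 1.5]{BK}}.
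\end{enumerate}
\end{fact}

\begin{fact}[{\cite[\S\S 17, 21, 23, 27]{fuchs}}]\label{abelian}
Let $A$ be an abelian group.
\begin{enumerate}[(1)]
\item Every divisible subgroup of $A$ is a direct summand. If $p^k A = 0$, then so is every subgroup isomorphic to some $\ZZ_{p^k}^{(\lambda)}$.
\item If $nA = 0$, then $A$ is a direct sum of groups $\ZZ_{p^k}$ with $p^k \mid n$.
\item If $A$ is divisible, then $A \cong \QQ^{(\nu)} \oplus \bigoplus_p \ZZ_{p^\infty}^{(\nu_p)}$, where $\nu$ is the torsion-free rank of $A$ and $\nu_p$ is the dimension of $A[p]$.
\end{enumerate}
\end{fact}

\begin{notation}
For $G = G(\Gamma, G_a)$ and $A \subseteq \Gamma$, let $G_A$ be the subgroup generated by the $G_a$ with $a \in A$. Let $\pp_A : G \to G_A$ be the retraction which kills the other factors, and let $\pp_a = \pp_{\{a\}}$.
\end{notation}

The presentation of $G$ shows that $\pp_A$ exists, that $G_A$ is the graph product over the subgraph induced on $A$, and that $G = G_{\Gamma - K} \oplus \bigoplus_{a \in K} G_a$. From $\pp_A \pp_B = \pp_{A \cap B}$ we get $G_A \cap G_B = G_{A \cap B}$. Condition (a) says exactly that $G_{\Gamma - K}$ is countable.

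The next observation is the method of solving equations used in \cite{dudley} and \cite{shelah}.

\begin{observation}\label{equations}
Let $L$ be a completely metrizable group. To each finite sequence $\sigma$ of pairs $(g, m)$, with $g \in L$ and $m \geq 1$, one can assign an open neighborhood $O(\sigma)$ of $e$ with the following property. If $g_k \in O((g_j, m_j)_{j < k})$ for all $k < \omega$, then the system
$$x_k = g_k (x_{k+1})^{m_k} \qquad (k < \omega)$$
has a solution in which each $x_k$ lies in the closure of $\langle g_j : j \geq k \rangle$.
\end{observation}

\begin{proof}
Fix a complete compatible metric $d$. Given $\sigma = (g_j, m_j)_{j < k}$, define continuous maps by $w_{k,k}(x) = x$ and $w_{j,k}(x) = g_j w_{j+1,k}(x)^{m_j}$ for $j < k$, and let:
$$O(\sigma) = \{ x : d(w_{j,k}(x), w_{j,k}(e)) < 2^{-k} \text{ for all } j \leq k \}.$$
Since $w_{j,k+1}(e) = w_{j,k}(g_k)$, each sequence $(w_{j,k}(e))_{k \geq j}$ is Cauchy. The limits $x_j$ are as required.
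\end{proof}

\begin{observation}\label{baire}
Let $(M_i : i \in I)$ be closed subgroups of a completely metrizable group $L$, and suppose that each $g \in L$ lies in all but finitely many of them. Then $\bigcap_{i \notin E} M_i$ is open for some finite $E \subseteq I$.
\end{observation}

\begin{proof}
Let $s(g) = \{ i : g \notin M_i \}$. The sets $\{ g : |s(g)| \leq m \}$ are closed and cover $L$, so one of them contains a non-empty open set $U$. Choose $g \in U$ with $|s(g)|$ maximal and let $E = s(g)$. On the non-empty open set $U - \bigcup_{i \in E} M_i$ the function $s$ has constant value $E$. Hence the subgroup $\bigcap_{i \notin E} M_i$ has non-empty interior.
\end{proof}

We now express $r_S(H)$ as a dimension, in the manner of the Ulm invariants.

\begin{definition}
Let $H$ be a group with commutator subgroup $H'$, and let $S \in \mathcal{S}$.
\begin{enumerate}[(1)]
\item Let $u_{\QQ} = 1$. For $S \neq \QQ$, fix an element $u_S \in S$ of prime order.
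\item $Y_S(H)$ is the preimage in $H$ of $p^k(H/H')$ if $S = \ZZ_{p^k}$, of $0$ if $S = \ZZ_{p^\infty}$, and of the torsion subgroup of $H/H'$ if $S = \QQ$.
\item $V_S(H)$ is the image in $H / Y_S(H)$ of $X_S(H) = \{ f(u_S) : f \in \Hom(S, Z(H)) \}$.
\end{enumerate}
\end{definition}

If $S$ is a $p$-group, then $V_S(H)$ is a vector space over the field with $p$ elements. The group $V_{\QQ}(H)$ is torsion-free and is an image of the divisible group $\Hom(\QQ, Z(H))$, so it is a vector space over $\QQ$.

\begin{proposition}\label{rank}
\begin{enumerate}[(1)]
\item $r_S(H)$ exists and equals $\dim V_S(H)$.
\item $r_S(\bigoplus_i H_i) = \sum_i r_S(H_i)$.
\item For every set $\mathcal{D}$ of divisible members of $\mathcal{S}$, the group $\bigoplus_{S \in \mathcal{D}} S^{(r_S(H))}$ is isomorphic to a direct summand of $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
The projections and inclusions of a direct sum map centers into centers, so $X_S$ commutes with direct sums. So does $Y_S$, and hence so does $V_S$. Thus (2) follows from (1). Also, as $\dim V_S(S) = 1$, a summand $S^{(\lambda)}$ of $H$ has $\lambda \leq \dim V_S(H)$.

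Let $r = \dim V_S(H)$, and choose $f_i : S \to Z(H)$, for $i < r$, such that the $f_i(u_S)$ represent a basis of $V_S(H)$. Let $f_S : S^{(r)} \to Z(H)$ be their sum. The induced map $S^{(r)} \to H / Y_S(H)$ is injective on $\langle u_S \rangle^{(r)}$. Every non-zero element of $S^{(r)}$ has a non-zero multiple in this subgroup, so the induced map is injective. By Fact \ref{abelian}(1) it has a left inverse, which gives $\rho : H \to S^{(r)}$ with $\rho f_S = \mathrm{id}$. The image of $f_S$ is central, so $H = \ker(\rho) \oplus \mathrm{im}(f_S)$. This proves (1).

For (3), let $f$ be the sum of the $f_S$ with $S \in \mathcal{D}$. The map to $H/H'$ induced by $f$ is injective on each $S^{(r_S(H))}$. Every non-zero element of its domain has a non-zero multiple in one of these summands, so it is injective. Its image is divisible, and we conclude as before.
\end{proof}

\section{Negative Side}

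This section contains the proofs of Theorem \ref{open}, of Theorem \ref{summands}(1), and of the necessity of (a)--(d). Lemma \ref{retractions} deals with the non-central vertices, Lemma \ref{chase} with the central ones, and Lemma \ref{dichotomy} with the cardinals $\lambda_S$.

\begin{lemma}\label{retractions}
Let $G = G(\Gamma, G_a)$ carry a completely metrizable group topology. Then $\ker(\pp_A)$ is open for every finite $A \subseteq \Gamma - K$.
\end{lemma}

\begin{proof}
Given $a \notin K$, choose $b \neq a$ not adjacent to $a$. Then $\pp_{\{a,b\}}$ maps $G$ onto $G_a * G_b$, so its kernel is open by Fact \ref{automatic}(2). Hence $\ker(\pp_a)$ is open.

We now argue by induction on $|A|$, the case $A = \emptyset$ being trivial. Let $a \in A$ and $B = A - \{a\}$, and let $\Lambda$ be the set of neighbors of $a$ in $B$. Comparing presentations, we have:
$$G_A = G_B *_{G_\Lambda} (G_\Lambda \oplus G_a).$$
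The normal subgroup $U = \ker(\pp_B) \cap \ker(\pp_a)$ of $G$ is open, hence completely metrizable. It meets both factors of the amalgam trivially. So $U \cap G_A$ acts freely on the Bass--Serre tree, and is a free group \cite[I.3.3, I.4.1]{serre}. Since $\pp_A$ maps $U$ into $U \cap G_A$, Fact \ref{automatic}(1) shows that $U \cap \ker(\pp_A)$ is open.
\end{proof}

The next lemma is a topological version of Chase's lemma on maps from products to sums \cite{chase} (see also \cite{DZ}). Related versions for completely metrizable groups occur in \cite{CC, corson}.

\begin{lemma}\label{chase}
Let $L$ be a completely metrizable group and let $(\varphi_i : i \in I)$ be homomorphisms from $L$ to abelian groups, such that for each $g \in L$ only finitely many $\varphi_i(g)$ are non-zero. Then there are an open subgroup $U$, a finite $J \subseteq I$ and $n \geq 1$ such that $n \varphi_i(U)$ is divisible for every $i \notin J$.
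\end{lemma}

\begin{proof}
Suppose not. Starting with $U_{-1} = L$, we choose $(U_k, i_k, m_k, g_k)$ by induction on $k < \omega$. At stage $k$, with $O$ as in Observation \ref{equations}, let:
$$O_k = O((g_j, m_j)_{j<k}) \cap U_{k-1}, \qquad U_k = \langle O_k \rangle, \qquad n_k = \prod_{j<k} m_j,$$
and let $J_k$ be the finite set of those $i$ with $\varphi_i(g_j) \neq 0$ for some $j < k$. As $U_k$ is an open subgroup, there is $i_k \notin J_k$ such that $B = n_k \varphi_{i_k}(U_k)$ is not divisible. Choose $m_k \geq 1$ with $m_k B \neq B$. Since $O_k$ generates $U_k$, there is $g_k \in O_k$ such that:
\begin{equation}\label{escape}
n_k \varphi_{i_k}(g_k) \notin m_k B = n_{k+1} \varphi_{i_k}(U_k).
\end{equation}
In particular $i_k \in J_{k+1} - J_k$, so the $i_k$ are pairwise distinct.

Let $(x_k)_{k<\omega}$ be the solution given by Observation \ref{equations}. The subgroup $U_k$ is closed and contains $g_j$ for all $j \geq k$, so $x_{k+1} \in U_k$. Expanding $x_0$, and using $i_k \notin J_k$ and then (\ref{escape}), we get:
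$$\varphi_{i_k}(x_0) = n_k \varphi_{i_k}(g_k) + n_{k+1} \varphi_{i_k}(x_{k+1}) \neq 0$$
for every $k < \omega$. This contradicts the assumption on the $\varphi_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
For $a \in K$ let $M_a = \pp_a^{-1}(Z(G_a))$. This is the centralizer of $G_a$, so it is closed. For $a \notin K$ let $M_a = G_{\Gamma - \{a\}}$. To see that this is closed too, let $g \notin M_a$ and write $g = g' g''$, with $g'' \in G_K$ and $g' \in G_A$ for some finite $A \subseteq \Gamma - K$. Then $\pp_A(g) = g' \notin M_a$, whereas $\pp_A(M_a) \subseteq M_a$. So $M_a$ is disjoint from $g \ker(\pp_A)$, which is open by Lemma \ref{retractions}.

Each element of $G$ lies in all but finitely many $M_a$. Let $E \subseteq \Gamma$ be given by Observation \ref{baire}. Using Lemma \ref{retractions} again, we obtain the open subgroup:
$$L = \ker(\pp_{E - K}) \cap \bigcap_{a \notin E} M_a = G_{E \cap K} \oplus \bigoplus_{a \in K - E} Z(G_a).$$
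Apply Lemma \ref{chase} to the maps $\pp_a : L \to Z(G_a)$, for $a \in K - E$, to get $U$, $J$ and $n$. Let $F = (E \cap K) \cup J$. Then $\pp_a(U) \subseteq Z_n(G_a)$ for all $a \in K - F$, so the subgroup in the statement contains $U$.
\end{proof}

The following lemma includes Theorem \ref{summands}(1). Counting the classes of an analytic equivalence relation is the idea behind the cardinality condition in \cite{PScyclic}, and Fact \ref{dst}(1) is applied to definable subgroups of modules in \cite{HPS}. Proposition \ref{rank} makes this method available for direct summands of non-abelian groups.

\begin{lemma}\label{dichotomy}
Let $L$ be a Polish group.
\begin{enumerate}[(1)]
\item For every $S \in \mathcal{S}$, either $r_S(L) \leq \aleph_0$ or $r_S(L) = \cc$.
\item If $r_{\QQ}(L) \leq \aleph_0$, then $r_S(L) \leq \aleph_0$ for every Pr\"ufer group $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
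We prove (1). As $S$ is countable and $Z(L)$ is closed, $P_S = \Hom(S, Z(L))$ is a closed subgroup of the Polish group $Z(L)^S$. The subgroup $L'$ is a countable union of continuous images of finite powers of $L$, so it is analytic. Hence so is $Y_S(L)$, which is one of the sets $\{ g^{p^k} h : g \in L, h \in L' \}$, $L'$ and $\bigcup_{m \geq 1} \{ g : g^m \in L' \}$. Thus
$$N_S = \{ f \in P_S : f(u_S) \in Y_S(L) \}$$
is an analytic subgroup of $P_S$. By Fact \ref{dst}(1), $V_S(L) \cong P_S / N_S$ is countable or has size $\cc$. Its field of scalars is countable, so the same holds for its dimension.

We prove (2). Define $\theta : P_{\QQ} \to L/L'$ by $\theta(f) = f(1)L'$, and let $D$ be the image of $\theta$, a divisible group. By assumption $N_{\QQ} = \bigcup_{m \geq 1} \ker(m\theta)$ has countable index, so it is non-meager. Hence one of the analytic subgroups $\ker(m\theta)$ is non-meager, and so open. It follows that $D = mD$ is countable. If $S$ is a Pr\"ufer group, some homomorphism $\QQ \to S$ sends $1$ to $u_S$, and therefore $V_S(L) \subseteq D$.
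\end{proof}

\begin{proof}[Proof of the necessity of (a)--(d)]
Let $G = G(\Gamma, G_a)$ be Polish, with arbitrary factors. The open subgroup of Theorem \ref{open} has countable index, and the quotient by it is $G_{\Gamma - K} \oplus \bigoplus_{a \in K - F} G_a / Z_n(G_a)$. This gives (a) and (b). Whenever (a) holds, Proposition \ref{rank}(2) gives:
\begin{equation}\label{compare}
\lambda_S \leq r_S(G) \leq \lambda_S + \aleph_0.
\end{equation}
So (c) and (d) follow from Lemma \ref{dichotomy}.
\end{proof}

\section{Positive Side}

Here we complete the proof of Theorem \ref{main}, and prove Corollary \ref{countable} and the first two parts of Theorem \ref{arbitrary}. Call $\mathcal{T} \subseteq \mathcal{S}$ \emph{admissible} if it contains only finitely many finite groups, and contains $\QQ$ whenever it contains a Pr\"ufer group. Let $P(\mathcal{T}) = \bigoplus_{S \in \mathcal{T}} S^{(\cc)}$.

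\begin{lemma}\label{models}
If $\mathcal{T}$ is admissible, then $P(\mathcal{T})$ admits a non-Archimedean Polish group topology, and also a compact metrizable one.
\end{lemma}

\begin{proof}
For $S$ finite we have $S^{(\cc)} \cong S^\omega$, which is profinite. So we may assume that $\mathcal{T} = \{\QQ\} \cup \{ \ZZ_{p^\infty} : p \in \Pi \}$ for a set of primes $\Pi$. Let $E$ be a divisible abelian group of size at most $\cc$ which is not torsion, and such that $E[p] \neq 0$ exactly for $p \in \Pi$. Then $E^\omega \cong P(\mathcal{T})$ by Fact \ref{abelian}(3). Taking for $E$ the countable discrete group $\bigoplus_{S \in \mathcal{T}} S$ gives a non-Archimedean Polish topology. For a compact one, let $R = \ZZ[1/p : p \notin \Pi]$ and take $E = \Hom(R, \RR/\ZZ)$. This compact metrizable group is divisible because $R$ is torsion-free, it maps onto $\RR/\ZZ$, and $E[p] \cong \Hom(R/pR, \RR/\ZZ)$.
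\end{proof}

\begin{lemma}\label{decomposition}
Suppose that $G = G(\Gamma, G_a)$ satisfies (a), and satisfies (b) with $F$ and $n$.
\begin{enumerate}[(1)]
\item $G \cong C \oplus G_F \oplus \bigoplus_{S \in \mathcal{T}_0} S^{(\nu_S)}$, where $C$ is countable, $\mathcal{T}_0 \subseteq \mathcal{S}$ contains only finitely many finite groups, and each $\nu_S$ is uncountable.
\item If (c) and (d) also hold, then $G \cong C \oplus G_F \oplus P(\mathcal{T})$ for an admissible $\mathcal{T}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1). We have $G = G_F \oplus G_{\Gamma - F}$, and $W = \bigoplus_{a \in K - F} Z_n(G_a)$ is a central subgroup of countable index in $G_{\Gamma - F}$. By Fact \ref{abelian}, $W = \bigoplus_{i \in I} W_i$, where each $W_i$ is isomorphic to a member of $\mathcal{S}$ and the finite $W_i$ have order dividing $n$. For $J \subseteq I$ let $W_J = \bigoplus_{i \in J} W_i$. Choose a countable subgroup $C_0$ with $C_0 W = G_{\Gamma - F}$. Choose a countable $J \subseteq I$ such that $C_0 \cap W \subseteq W_J$ and such that $J$ contains every $i$ for which the isomorphism type of $W_i$ occurs only countably often. Then $C = C_0 W_J$ is countable and $C \cap W = W_J$. Hence $G_{\Gamma - F} = C \oplus W_{I - J}$, as wanted.

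We prove (2). Let $\mathcal{T} = \mathcal{T}_0 \cup \{\QQ\}$ if $\mathcal{T}_0$ contains a Pr\"ufer group, and $\mathcal{T} = \mathcal{T}_0$ otherwise. For $S \in \mathcal{T}_0$ we have $\aleph_0 < \nu_S \leq r_S(G)$. So by (\ref{compare}), (c) and (d), we have $r_S(G) = \cc$ for all $S \in \mathcal{T}$, and in particular every $\nu_S$ is at most $\cc$.

If $E$ is a direct summand of $G$ with $E \cong E \oplus E$, then $G \cong G \oplus E$. By Proposition \ref{rank} this applies to the divisible part of $P(\mathcal{T})$, and to $S^{(\cc)}$ for each of the finitely many finite $S \in \mathcal{T}$. Therefore:
\[ G \cong G \oplus P(\mathcal{T}) \cong C \oplus G_F \oplus \bigoplus_{S \in \mathcal{T}_0} S^{(\nu_S)} \oplus P(\mathcal{T}) \cong C \oplus G_F \oplus P(\mathcal{T}). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{countable}]
Necessity was proved in Section 3. Each of the three classes of Polish groups in Theorem \ref{main} contains the countable discrete groups and is closed under finite products. Since $G_F = \bigoplus_{a \in F} G_a$, sufficiency follows from Lemmas \ref{decomposition}(2) and \ref{models}. If the factors are countable, then so is $C \oplus G_F$, and the same lemmas together with Fact \ref{dst}(3) give the corollary.
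\end{proof}

\begin{proof}[Proof of Theorem \ref{arbitrary}(1) and (2)]
We prove (1). If $G$ is Polish, then (a) and (b) hold, and $G_K$ is open by Theorem \ref{open}. Inside $G_K$, the group $Z$ is the center and $G_a Z$ is the centralizer of $G_{K - \{a\}}$. So these groups are closed, and the induced topologies are as required.

Conversely, fix topologies as in the statement and let $F$ be as in (b). The groups $G_a Z$, for distinct $a \in F$, commute with each other. So multiplication is a surjective homomorphism:
$$Z \times \prod_{a \in F} G_a Z \longrightarrow G_F Z.$$
Applying the maps $\pp_a$, we see that its kernel is contained in $Z \times Z^F$. This subgroup is closed, being the center of the domain, and multiplication $Z \times Z^F \to Z$ is continuous. Hence the kernel is closed, and $G_F Z$ receives a Polish quotient topology. Since $G_{\Gamma - F}$ centralizes $G_F Z$, each element of $G$ acts on $G_F Z$ as an inner automorphism, hence continuously. Declaring $G_F Z$ open therefore defines a group topology on $G$. It is Polish, as $G_F Z$ has countable index by (a) and (b).

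We prove (2). Suppose that $G \oplus R$ is Polish, where without loss of generality $R$ is non-trivial. This group is a graph product over $\Gamma$ with one new central vertex, and (a) and (b) for the larger graph imply (a) and (b) for $\Gamma$. Clearly $|\Gamma| \leq \cc$, and each $G_a$ is countable or a direct summand of $G$. Conversely, the conditions give $|G| \leq \cc$, so in Lemma \ref{decomposition}(1) all $\nu_S \leq \cc$. Then $G$ is a direct summand of $C \oplus G_F \oplus P(\mathcal{T}_0 \cup \{\QQ\})$. By Lemma \ref{models} and the assumption on the factors, the latter is a direct summand of a Polish group.
\end{proof}

\section{Direct Summands}

It remains to prove Theorems \ref{arbitrary}(3), \ref{summands}(2) and \ref{patterns}. The first lemma is a true substitute for part (3) of the conjecture: a direct summand of a Polish group becomes Polish when a suitable abelian group is added to it. For the link between cotorsion groups and systems of equations, compare \cite{HH}.

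\begin{lemma}\label{cotorsion}
Let $L = H \oplus R$ be a Polish group. Then the closure of $H$ is $H \oplus N$ for a cotorsion group $N \leq Z(R)$. If $Z(R)$ is cotorsion-free, then both $H$ and $R$ admit Polish group topologies.
\end{lemma}

\begin{proof}
The centralizer $H \oplus Z(R)$ of $R$ is closed, so $\overline{H} = H \oplus N$ with $N \leq Z(R)$. Let $(c_k)_{k<\omega}$ be a sequence in $N$. Each coset $c_k H$ is dense in $\overline{H}$, so we can apply Observation \ref{equations} in $\overline{H}$ with $m_k = k+1$ and $g_k \in c_k H$. Projecting the solution to $N$, we get $y_k \in N$ with $y_k - (k+1) y_{k+1} = c_k$ for all $k$. Now $\QQ$ is the quotient of the free abelian group on $(e_k)_{k<\omega}$ by the subgroup with basis $(e_k - (k+1) e_{k+1})_{k<\omega}$. We have shown that every homomorphism from this subgroup to $N$ extends to the whole group, that is, $\mathrm{Ext}(\QQ, N) = 0$. If $Z(R)$ is cotorsion-free, then $H$ is closed and $R \cong L/H$.
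\end{proof}

\begin{proof}[Proof of Theorem \ref{arbitrary}(3)]
If $G$ is Polish, then (a)--(d) hold. By (a), each uncountable $G_a$ is a direct summand of $G$, so it admits a Polish group topology by Lemma \ref{cotorsion}. The converse is Theorem \ref{main}.
\end{proof}

\begin{definition}\label{example}
Let $p$ be a prime. Fix a prime $q \equiv 1 \pmod p$ and $\zeta \in \ZZ_q^\times$ of order $p$. Let $\ZZ_p^\omega$ act on $B = \ZZ_q^\omega$ by $(v \cdot b)_i = \zeta^{v_i} b_i$. Let:
$$M = \ZZ_{p^2}^\omega / (p\ZZ_{p^2})^{(\omega)},$$
and let $\chi : M \to \ZZ_p^\omega$ be induced by reduction modulo $p$. We define $H_p = B \rtimes M$, where $M$ acts through $\chi$.
\end{definition}

The map $\chi$ is onto, $\ker(\chi) = pM \subseteq M[p]$, and $\chi(M[p]) = \ZZ_p^{(\omega)}$. No non-zero element of $B$ is fixed by $M$, so $M$ is its own centralizer in $H_p$, and $Z(H_p) = \ker(\chi) = pM$.

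\begin{lemma}\label{good}
$H_p \oplus \ZZ_{p^2}^{(\omega)}$ admits a locally compact non-Archimedean Polish group topology.
\end{lemma}

\begin{proof}
Let $A = \ZZ_{p^2}^\omega \times \ZZ_p^{(\omega)}$, with the product topology on the first factor and the discrete topology on the second. Write $\bar{x}$ for the reduction of $x \in \ZZ_{p^2}^\omega$ modulo $p$, and let $A$ act on the compact group $B$ through the continuous homomorphism $(x, y) \mapsto \bar{x} - y \in \ZZ_p^\omega$. Then $L = B \rtimes A$ is a Polish group with the open profinite subgroup $(\ZZ_q \rtimes \ZZ_{p^2})^\omega$, so it is locally compact and non-Archimedean.

The subgroup $C = \{ (x, \bar{x}) : x \in \ZZ_{p^2}^{(\omega)} \}$ of $A$ is isomorphic to $\ZZ_{p^2}^{(\omega)}$ and acts trivially on $B$. By Fact \ref{abelian}(1) it is a direct summand of $A$, so $L \cong (B \rtimes A/C) \oplus C$ as abstract groups. The map $x \mapsto (x, 0) + C$ from $\ZZ_{p^2}^\omega$ to $A/C$ is onto, with kernel $(p\ZZ_{p^2})^{(\omega)}$. It identifies $M$ with $A/C$ and respects the actions on $B$. Hence $B \rtimes A/C \cong H_p$.
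\end{proof}

\begin{lemma}\label{bad}
If $R$ is a group with $Z(R)[p]$ finite, then $H_p \oplus R$ does not admit a Polish group topology.
\end{lemma}

\begin{proof}
Suppose that $H_p \oplus R$ is Polish. The centralizer of $M \cup R$ is $M \oplus Z(R)$. So this abelian group is closed, and so is its subgroup $N = M \oplus Z(R)[p^2]$ of elements killed by $p^2$. Define a surjective homomorphism $\psi : N \to \ZZ_p^\omega$ by $\psi(m, z) = \chi(m)$. The kernel of the $i$-th coordinate of $\psi$ is the centralizer in $N$ of the $i$-th unit vector of $B$. It is closed and of finite index, hence open in $N$. Thus $\psi$ is continuous for the product topology on $\ZZ_p^\omega$, and by Fact \ref{dst}(2) it is open.

Since $Z(R)[p]$ is finite, the subgroup
$$N_0 = \{ y \in N : py \in Z(R)[p] \} = M[p] \oplus Z(R)[p^2]$$
is closed. It contains $\ker(\psi)$, so $\psi(N_0)$ is the complement of the open set $\psi(N - N_0)$. But $\psi(N_0) = \ZZ_p^{(\omega)}$ is a proper dense subgroup of $\ZZ_p^\omega$, a contradiction.
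\end{proof}

\begin{proof}[Proof of Theorem \ref{summands}]
Item (1) is Lemma \ref{dichotomy}(1). For item (2), by Lemmas \ref{good} and \ref{bad} we only have to consider an abelian direct summand $E$ of $H_p$. Let $\rho : H_p \to E$ be the projection. We have $E \subseteq Z(H_p) = pM$, so $pE = 0$ and $E = \rho(E) \subseteq p\rho(M) \subseteq pE = 0$.

Item (1) proves part (1) of the conjecture. For $L = H_p \oplus \ZZ_{p^2}^{(\omega)}$, either of its parts (2) and (3) would give $H_p = H_1 \oplus H_2$, with $H_2$ abelian and $H_1$ admitting a Polish group topology. Item (2) excludes this.
\end{proof}

\begin{proof}[Proof of Theorem \ref{patterns}]
Let $\mathcal{N}$ be the family of subsets of $I$ which are not in $\mathcal{F}$. For $X \in \mathcal{N}$, the union of the members of $\mathcal{F}$ contained in $X$ belongs to $\mathcal{F}$, so we can choose $a(X) \in X$ outside this union. Choose also pairwise distinct primes $p(X)$, and let $C_X = \ZZ_{p(X)^2}^{(\omega)}$. Define:
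$$G_a = \ZZ \oplus \bigoplus_{X \in \mathcal{N},\ a(X) = a} H_{p(X)} \oplus \bigoplus_{X \in \mathcal{N},\ a \notin X} C_X.$$
Let $Y \subseteq I$ and $G_Y = \bigoplus_{a \in Y} G_a$.

\noindent \underline{\em Case 1}. $Y \in \mathcal{F}$.
\newline If $H_{p(X)}$ occurs in $G_Y$, then it occurs once, and $a(X) \in Y$. By the choice of $a(X)$ we have $Y \not\subseteq X$, so $C_X$ also occurs in $G_Y$. Thus $G_Y$ is a finite direct sum of groups $H_{p(X)} \oplus C_X$ and of countable groups. By Lemma \ref{good} it admits a Polish group topology.

\noindent \underline{\em Case 2}. $Y \in \mathcal{N}$.
\newline Then $G_Y = H_{p(Y)} \oplus R$, where $R$ is a direct sum of copies of $\ZZ$ and of groups $H_{p(X)}$ and $C_X$ with $X \neq Y$. The center of $R$ has no element of order $p(Y)$. By Lemma \ref{bad}, $G_Y$ admits no Polish group topology.
\end{proof}

\end{document}
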